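# Twisting is exp[d, ι]: a short proof of the universal properties of the curved A∞ and L∞ operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laplante-Anfossi, Petr and Shende proved that the curved $A_\infty$ and $L_\infty$ operads are initial in certain categories of dg operads with a freely adjoined curvature element. They also proved that Maurer–Cartan twisting is the unit of an adjunction. We derive both theorems from one formula: the unit is $\exp(d\iota+\iota d)$, where the derivation $\iota$ replaces the curvature by a new constant. For nonsymmetric operads an ordered exponential removes the factorials, so the proof works over $\mathbb Z$. No homology computation or obstruction argument is needed.

## 1. The theorem

### Conventions

We treat two cases together.

* **(A)** Nonsymmetric operads over $\mathbb Z$, or over any commutative ring. Put $C=\mathrm{cA}_\infty$ and $c_n=1$.
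* **(L)** Symmetric operads over a field of characteristic zero. Put $C=\mathrm{cL}_\infty$ and $c_n=1/n!$.

Operads are $\mathbb Z$-graded and non-unital, and differentials have degree $-1$. We write $[n]=\{1,\dots,n\}$. The operad $C$ is freely generated by operations $\mu_n$ ($n\ge0$) of arity $n$ and degree $-1$, which are $S_n$-invariant in case (L). Its differential is

$$
\text{(A)}\ \ d\mu_n=-\sum_{p+q+r=n}\mu_{p+1+r}\circ_{p+1}\mu_q,
\qquad
\text{(L)}\ \ d\mu_n=-\sum_{I\sqcup J=[n]}\mu_{|J|+1}\big(\mu_{|I|}(-_I),-_J\big).
\tag{1}
$$

**Adjoining constants.** Let $P[v,w,\dots]$ be the operad obtained from $P$ by freely adjoining arity-zero generators, called *letters*. It is spanned by *monomials*. A monomial is either a bare letter, or an element of $P$ (its *coefficient*) with letters plugged into some inputs. Apart from the bare letters, the part of arity $n$ with $k$ letters is:

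* in case (A), the direct sum of one copy of $P(n+k)$ for each word made of $k$ letters and $n$ blanks;
* in case (L), the space $P(n+k)\otimes_{S_k}V^{\otimes k}$, where $V$ is the span of the letters.

Now let $P$ be a dg operad. Adjoin letters $\alpha$ of degree $0$ and $\beta=d\alpha$ of degree $-1$. A *series* is a formal sum $\sum_{k\ge0}x_k$ of fixed arity and degree, where $x_k\in P[\alpha,\beta]$ has $k$ letters. Series form a dg operad. Let $P[[\alpha]]$ consist of the series without $\beta$. The series with a bounded number of $\beta$'s form the dg suboperad

$$P\,\hat\vee\,T=P[[\alpha]][\beta].$$

This equality holds because finite direct sums commute with products, as do coinvariants of finite groups in characteristic zero.

A dg morphism $f:P\to P'$ induces a morphism $f\vee1$ by acting on coefficients. Setting $\alpha=\beta=0$ gives a natural dg morphism $\varepsilon:P\,\hat\vee\,T\to P$.

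**The category Curv.** An object is a dg operad $Q$ with an element $\kappa\in Q(0)$ of degree $-1$ and a graded suboperad $Q_0$, subject to three axioms.

* **(C1)** $Q=Q_0[\kappa]$ as a graded operad. Write $Q_w$ for the part with $w$ copies of $\kappa$.
* **(C2)** $dQ_0\subset Q_0\oplus Q_1$.
* **(C3)** $d\kappa\in Q_1$. Since $d\kappa$ has degree $-2$, this says that $d\kappa=-\theta\circ\kappa$ for some $\theta\in Q_0(1)$ of degree $-1$.

Morphisms are dg morphisms preserving $\kappa$ and $Q_0$. By the Leibniz rule, (C2) and (C3) are equivalent to the conditions "$d=d_0+d_1$ and $d_1\kappa=0$" of [1, Definition 1.1]. By (1), $C$ is an object, with $\kappa=\mu_0$ and $C_0=\langle\mu_n\rangle_{n\ge1}$.

### Statement

**Theorem.** *In both cases (A) and (L) the following hold.*

1. *$C$ is the initial object of* Curv. *Hence there is a forgetful functor $\mathcal L:\mathrm{Curv}\to(C\downarrow\mathrm{dgOp})$.*

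2. *$\mathcal L$ has a right adjoint $\mathcal R$ with counit $\varepsilon$. It acts on morphisms by $f\mapsto f\vee1$, and sends $s:C\to P$ to*
$$\mathcal RP=\big(P\,\hat\vee\,T,\ \ \beta+m_P,\ \ P[[\alpha]]\big),\qquad m_P=\sum_{n\ge0}c_n\,s(\mu_n)(\alpha^n).$$

3. *The unit at $C$ is Maurer–Cartan twisting:*
$$
\begin{aligned}
\text{(A)}\quad&\mu_n\mapsto\delta_{n,0}\,\beta+\sum_{r_0,\dots,r_n\ge0}\mu_{n+r_0+\dots+r_n}(\alpha^{r_0},-,\alpha^{r_1},\dots,-,\alpha^{r_n}),\\
\text{(L)}\quad&\mu_n\mapsto\delta_{n,0}\,\beta+\sum_{k\ge0}\tfrac1{k!}\,\mu_{n+k}(\alpha^k,-,\dots,-).
\end{aligned}\tag{2}
$$

4. *The unit at an arbitrary object is the exponential of $d\iota+\iota d$, defined in (4) below.*

Our $\beta$ is the generator of $T$ called $\kappa$ in [1]. The completion in $\alpha$ is taken in each $\beta$-weight separately, as (C1) requires. The weight-zero part $P[[\alpha]]$ is the one specified in [1, Definition-Proposition 4.4].

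### Previous work and what is new

Parts 1–3 are due to Laplante-Anfossi, Petr and Shende [1, Theorems 1.2, 1.3, 1.8, 1.9 and Corollary 1.10]. To my knowledge theirs is the only previous proof. It has three components:

* an acyclicity lemma for the pre-Lie product with $\kappa$, followed by an inductive construction of the map $C\to Q$;
* a computation of the homology of $\alpha\mapsto\beta$ in weights zero and one, followed by an order-by-order construction of adjoint morphisms that maintains four conditions, and a separate induction for uniqueness;
* a direct verification that the formulas (2) commute with the differentials.

The two homological lemmas and the last verification are each done twice, once for (A) and once for (L). A general formula for the unit is left open in [1, Remark 1.12]. The sequel [2] quotes the adjunction from [1], and finds a formula for objects that come from a cobar construction.

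**Part 4 and the proof below are new.** The proof uses none of the three components above. We write down the unit first, and it is a dg morphism because it exponentiates a derivation commuting with $d$. Applying it to the single equation $d\kappa=-\theta\circ\kappa$ gives all the relations (1) at once. The adjunction then reduces to Taylor's formula. The only outside result used is the description of adjunctions by their triangle identities [8, IV.1].

Several ingredients have classical sources. The operator $d\iota+\iota d$ is Cartan's formula for a Lie derivative, and the ordered exponential imitates the time-ordered exponential. Twisting is described by operad automorphisms in [3] and by a gauge action in [4]. Derivations that insert a free letter occur for associative algebras in [6]. Obtaining brackets by repeated differentiation is in the spirit of Voronov's derived brackets [7]. One direction of Lemma 2 is the usual Bianchi identity (see [3, 5]). Finally, the unit at $\mathcal RP$ is identified with translation of $\alpha$ in [2, §2.1], using the adjunction. We argue in the opposite direction.

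## 2. The exponential

Fix $Q\in\mathrm{Curv}$. In this section $\kappa$ counts as a coefficient, not as a letter. By (C1), there is a unique derivation $\iota$ of $Q[\alpha,\beta]$, of degree $+1$, that sends $\kappa$ to $\alpha$ and kills $Q_0$, $\alpha$ and $\beta$. Put

$$D=d\iota+\iota d.$$

This is a derivation of degree $0$. It commutes with $d$ and adds exactly one letter. By (C2) and (C3),

$$
D\alpha=D\beta=0,\qquad Dq=\iota\,dq\in Q_0[\alpha]\ \ \text{for }q\in Q_0,\qquad D\kappa=\beta+\theta\circ\alpha.
\tag{3}
$$

In case (L) the unit will be $\sum_k D^k/k!$. In case (A), instead of dividing by $k!$, we keep only those terms of $D^k$ in which the letters were inserted from left to right.

To say this precisely, adjoin labelled letters $\alpha_i$ and $\beta_i=d\alpha_i$ for $i\ge1$. Let $\iota_i$ be the derivation that sends $\kappa$ to $\alpha_i$ and kills $Q_0$ and all letters. Put $D_i=d\iota_i+\iota_id$. Thus $D_i$ kills all letters, and acts on $Q$ as $D$ does, with the new letter labelled $i$.

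On monomials whose $k$ letters carry the labels $1,\dots,k$ in some order, define a linear map $\pi$ as follows.

* **(A)** If the labels increase from left to right, erase them. Otherwise give $0$.
* **(L)** Erase the labels and divide by $k!$.

In both cases $\pi$ commutes with $d$, because $d$ neither moves letters nor changes labels. Also, in both cases,

$$\pi\text{ sends the sum of the }k!\text{ labellings of a monomial to that monomial.}\tag{$*$}$$

For $x\in Q$, define the series

$$
\boxed{\ \eta_Q(x)=\sum_{k\ge0}\pi\,D_k\cdots D_1\,x\ }\tag{4}
$$

whose term $k=0$ is $x$. In case (L) this is $e^Dx$, since erasing labels turns each $D_i$ into $D$.

**Lemma 1.** *Formula (4) defines a morphism of dg operads $\eta_Q:Q\to Q\,\hat\vee\,T$. Moreover:*

* **(a)** *$\varepsilon\eta_Q=\mathrm{id}$, and $\eta_{Q'}\varphi=(\varphi\vee1)\eta_Q$ for every morphism $\varphi:Q\to Q'$ in* Curv;
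* **(b)** *$\eta_Q(Q_0)\subset Q_0[[\alpha]]$ and $\eta_Q(\kappa)\in\kappa+\beta+Q_0[[\alpha]]$;*
* **(c)** *$\eta_C$ is given by (2).*

*Proof.* The map $\eta_Q$ commutes with $d$ because $\pi$ and the $D_i$ do. In case (L) it is the exponential of a derivation, hence an operad morphism.

In case (A), for $I=\{i_1<\dots<i_p\}$ put $D_I=D_{i_p}\cdots D_{i_1}$. For $a,b\in Q$, the Leibniz rule gives

$$D_{[k]}(a\circ_jb)=\sum_{I\sqcup J=[k]}D_Ia\circ_jD_Jb.$$

Here $D_Ia$ is obtained from $D_{[p]}a$ by the increasing relabelling $[p]\to I$, which we write as $x\mapsto x_I$. Fix $p+q=k$, a monomial $x$ of $D_{[p]}a$, and a monomial $y$ of $D_{[q]}b$. Suppose $r$ letters of $x$ lie to the left of its $j$-th free input. The labels of $x_I\circ_jy_J$ increase exactly when those of $x$ and of $y$ do and $J=\{r+1,\dots,r+q\}$. Therefore

$$\sum_{I\sqcup J=[k],\ |I|=p}\pi(x_I\circ_jy_J)=\pi(x)\circ_j\pi(y).$$

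Summing over $x,y,p,q$ gives $\eta_Q(a\circ_jb)=\eta_Q(a)\circ_j\eta_Q(b)$.

(a) The first identity reads off the term $k=0$. The second holds because $\varphi$, extended by the identity on letters, commutes with $d$, $\iota_i$ and $\pi$.

(b) By (3), each $D_i$ preserves $Q_0[\alpha_1,\alpha_2,\dots]$ and kills $\beta_1$, and $D_1\kappa=\beta_1+\theta\circ\alpha_1$. This proves (b). Since $Q_0$ and $\kappa$ generate $Q$, it also shows that $\eta_Q$ takes values in $Q\,\hat\vee\,T$.

(c) Applying $\iota$ to (1) gives

$$\text{(A)}\ \ D\mu_n=\delta_{n,0}\,\beta+\sum_{j=1}^{n+1}\mu_{n+1}\circ_j\alpha,\qquad\text{(L)}\ \ D\mu_n=\delta_{n,0}\,\beta+\mu_{n+1}\circ_1\alpha.$$

Case (L) follows at once. In case (A), $D_k\cdots D_1\mu_n$ is the sum of all ways to plug $\alpha_1,\dots,\alpha_k$ into $k$ inputs of $\mu_{n+k}$, with an extra term $\beta_1$ when $(n,k)=(0,1)$. Now apply $(*)$. ∎

## 3. The relations as one equation

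Let $P$ be a dg operad. Every $m\in P[[\alpha]](0)$ of degree $-1$ can be written uniquely as

$$m=\sum_{n\ge0}c_n\,\nu_n(\alpha^n),\tag{5}$$

where $\nu_n\in P(n)$ has degree $-1$ and, in case (L), is $S_n$-invariant. Indeed, a bare $\alpha$ has the wrong degree, and in characteristic zero invariants map isomorphically onto coinvariants.

**Lemma 2.** *The assignment $\mu_n\mapsto\nu_n$ is a dg morphism $C\to P$ if and only if*

$$d(\beta+m)=-t\circ(\beta+m)\quad\text{for some }t\in P[[\alpha]](1).\tag{6}$$

*Proof.* Put $m'=\sum_{p,r\ge0}c_{p+1+r}\,\nu_{p+1+r}(\alpha^p,-,\alpha^r)$, and let $d_P$ act on coefficients only. Since the $\nu_n$ are odd,

$$d(\beta+m)=d_Pm-m'\circ\beta.$$

Comparing the terms with and without $\beta$, we see that (6) says $t=m'$ and $d_Pm+m'\circ m=0$.

Let $-\rho_n$ be the right side of (1), with $\nu$ in place of $\mu$. The part of $m'\circ m$ with $n$ letters is $c_n\rho_n(\alpha^n)$. In case (A) this is immediate. In case (L) both expressions equal

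$$\sum_{p+q=n}\frac1{p!\,q!}\,\nu_{p+1}(\nu_q(\alpha^q),\alpha^p),$$

because $[n]$ has $n!/(p!\,q!)$ subsets of size $q$. Hence

$$d_Pm+m'\circ m=\sum_{n\ge0}c_n\,(d\nu_n+\rho_n)(\alpha^n).$$

In case (L) the coefficients $d\nu_n+\rho_n$ are invariant. So in both cases this series vanishes exactly when $d\nu_n=-\rho_n$ for all $n$. ∎

## 4. Proof of the theorem

**The initial object.** Let $Q\in\mathrm{Curv}$. By Lemma 1(a,b), we have $\eta_Q(\kappa)=\beta+m$, where the coefficients (5) of $m$ satisfy $\nu_0=\kappa$ and $\nu_n\in Q_0$ for $n\ge1$. Applying $\eta_Q$ to $d\kappa=-\theta\circ\kappa$ gives (6), with $t=\eta_Q(\theta)$. By Lemma 2, $\mu_n\mapsto\nu_n$ is a morphism $C\to Q$ in Curv.

If $\varphi:C\to Q$ is any morphism in Curv, then Lemma 1(a,c) gives

$$\eta_Q(\kappa)=(\varphi\vee1)\,\eta_C(\mu_0)=\beta+\sum_{n\ge0}c_n\,\varphi(\mu_n)(\alpha^n).\tag{7}$$

So $\varphi(\mu_n)=\nu_n$ for all $n$. This proves part 1.

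**The functor $\mathcal R$.** Let $s:C\to P$ be a dg morphism. We check the axioms for $\mathcal RP$, with $\kappa=\beta+m_P$.

The substitution $\beta\mapsto\beta+m_P$ is an automorphism of the graded operad $P[[\alpha]][\beta]$ fixing $P[[\alpha]]$, which gives (C1). For $x\in P[[\alpha]]$, each term of $dx$ contains $\beta=\kappa-m_P$ at most once, which gives (C2). Lemma 2 gives (C3).

If $f:P\to P'$ is a morphism under $C$, then $f\vee1$ sends $\beta+m_P$ to $\beta+m_{P'}$ and $P[[\alpha]]$ into $P'[[\alpha]]$. So $\mathcal R$ is a functor.

**Unit and counit.** By (7) and Lemma 1(a,b), $\eta_Q:Q\to\mathcal{RL}Q$ is a morphism in Curv, natural in $Q$.

The structure map of $\mathcal{LR}P$ is the unique morphism $C\to\mathcal RP$ in Curv, so it equals $\mathcal R(s)\,\eta_C$. Its composite with $\varepsilon$ is $s\,\varepsilon\,\eta_C=s$. Thus $\varepsilon_P:\mathcal{LR}P\to P$ is a morphism under $C$, natural in $P$.

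**The triangle identities.** The first one, $\varepsilon_{\mathcal LQ}\circ\mathcal L\eta_Q=\mathrm{id}$, is in Lemma 1(a). The second says that

$$F=\mathcal R(\varepsilon_P)\circ\eta_{\mathcal RP}:\ \mathcal RP\to\mathcal RP$$

is the identity. As a morphism in Curv, $F$ fixes $\kappa$. By (C1), it remains to show that $F$ fixes each $x=\sum_kx_k\in P[[\alpha]]$, where $x_k$ has $k$ letters.

Write $\alpha',\beta'$ for the new letters used to form $\eta_{\mathcal RP}$. The map $\mathcal R(\varepsilon_P)$ sets $\alpha=\beta=0$ and then drops the primes. The derivation $\iota_i$ kills $P[[\alpha]]$, so it sends $\beta=\kappa-m_P$ to $\alpha'_i$. Therefore $D_ix=\iota_i\,dx$ is the sum of all ways to replace one $\alpha$ in $x$ by $\alpha'_i$. (The two Koszul signs $(-1)^{|x|}$ cancel.)

It follows that $D_k\cdots D_1x$ is the sum of all ways to replace $k$ distinct occurrences of $\alpha$ by $\alpha'_1,\dots,\alpha'_k$. By $(*)$ we obtain Taylor's formula

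$$\eta_{\mathcal RP}(x)=x(\alpha+\alpha').$$

Setting $\alpha=0$ and dropping the primes gives $F(x)=\sum_kx_k=x$.

So $\mathcal L$ is left adjoint to $\mathcal R$, with unit $\eta$ and counit $\varepsilon$. This proves parts 2 and 4, and part 3 is Lemma 1(c). ∎

## 5. Two remarks

**The unit in coordinates.** Formula (4) can be read directly from the differential of $Q$. For $q\in Q_0(n)$, write the $Q_1$-component of $dq$ as

$$\text{(A)}\ \ (-1)^{|q|}\sum_{i=1}^{n+1}(\partial_iq)\circ_i\kappa,\qquad\text{(L)}\ \ (-1)^{|q|}(\partial q)\circ_1\kappa.$$

A bare $\kappa$ is read as $\mathrm{id}\circ\kappa$, where $\mathrm{id}$ is a formal identity killed by the $\partial_i$ and by $\partial$. Then $Dq$ equals $\sum_i(\partial_iq)\circ_i\alpha$ in case (A) and $(\partial q)\circ_1\alpha$ in case (L). In case (A), successive insertions at positions $i_1,\dots,i_k$ run from left to right exactly when $i_1<\dots<i_k$. So (4) becomes

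$$
\begin{aligned}
\text{(A)}\quad\eta_Q(q)&=\sum_{k\ge0}\ \sum_{1\le i_1<\dots<i_k\le n+k}(\partial_{i_k}\cdots\partial_{i_1}q)(\alpha\text{ in the inputs }i_1,\dots,i_k),\\
\text{(L)}\quad\eta_Q(q)&=\sum_{k\ge0}\frac1{k!}\,(\partial^kq)(\alpha^k,-,\dots,-).
\end{aligned}
$$

Together with (7), these are the general twisting formulas left open in [1, Remark 1.12].

**Unital operads.** The proof applies unchanged to unital operads, with the zero operad allowed in both categories. A bare letter is then simply a monomial whose coefficient is the identity.
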